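\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title[Tits Alternative for Analytic 4-manifolds]{A Short Proof of the Tits Alternative for Closed Real Analytic 4-manifolds of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification.} Primary 53C20, 20F67; Secondary 20F65.}

\thanks{\emph{Key words and phrases.} Tits alternative, real analytic manifold, nonpositive curvature, Tits metric, minimal set.}

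\begin{abstract}
We prove that every subgroup of the fundamental group of a closed real analytic $4$-manifold of nonpositive sectional curvature is virtually free abelian or contains a free group of rank two. X. Xie obtained this conclusion under restrictions on the way higher rank submanifolds intersect. The proof given here needs no such restriction. It rests on Baire's theorem, applied to a minimal invariant set in the geometric boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question, which takes its name from Tits' theorem on linear groups (\cite{T}).

\vspace{3mm}

\noindent
\emph{Tits Alternative.} Suppose a group acts isometrically, properly and cocompactly on a $CAT(0)$ space. Must each of its subgroups be virtually free abelian or contain a free group of rank two?

\vspace{3mm}

Versions of the alternative are known for cube complexes (\cite{SW}), spaces with isolated flats (\cite{HK}), $2$-dimensional complexes (\cite{OP}) and visibility spaces (\cite{JW}). We consider a closed real analytic $4$-manifold $M=X/\Gamma$ of nonpositive sectional curvature. Its universal cover $X$ can have rank one and still contain many totally geodesic hypersurfaces of the form $Q\times\R$, with $Q$ a nonflat surface, and these can cross one another (\cite{AS}).

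X. Xie proved the alternative for $\Gamma$ in two situations. The first, his main theorem, is when these hypersurfaces form no cycle, that is, no closed chain of distinct hypersurfaces each meeting the next (\cite[Theorem 4.1]{X}). The second is when the $\R$-factors of crossing hypersurfaces always make the same angle $\alpha>\frac{2}{5}\pi$ (\cite[Theorem 5.1]{X}). He cuts $X$ along the hypersurfaces, builds a $CAT(-1)$ complex dual to the decomposition, and studies how four types of isometries act on it. The vertex stabilizers are then treated by the theory of Haken $3$-manifolds or, in the second situation, by an analysis of Tits geodesics. We give a short argument which proves both theorems and shows that neither hypothesis is necessary.

\vspace{3mm}

\noindent
{\bf Theorem \ref{general}.}
\emph{Let $M$ be a closed real analytic $4$-manifold of nonpositive sectional curvature. Every subgroup of $\pi_1(M)$ is virtually free abelian or contains a free group of rank two.}

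\vspace{3mm}

The essential case is that of rank one (Theorem \ref{main}). Let $H\subset\Gamma$ be a noncyclic subgroup containing no free group of rank two. By ping-pong, the $H$-orbit of an endpoint of an axis is bounded in the Tits metric. Its closure is therefore covered by the boundaries of the maximal higher rank submanifolds, of which there are countably many. By Baire's theorem, one of these boundaries contains a nonempty open piece of a minimal $H$-invariant set. Finitely many translates of that piece cover the minimal set, and it follows that a finite index subgroup of $H$ preserves a maximal higher rank submanifold. There the alternative is elementary. The pattern in which the submanifolds cross never enters.

Apart from textbook material, the rank one case uses two results, both of which are also used in \cite{X}. One is Schroeder's theorem on higher rank submanifolds (\cite{S}). The other is a small part of the description of the Tits boundary by Hummel and Schroeder (\cite{HS}), and we include a direct proof of that part. In higher rank we also use the rank rigidity theorem.

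Several ideas come from earlier work. The ping-pong lemma is Ruane's (\cite{R}), and the facts on rank one isometries go back to Ballmann (\cite{B}). Minimal sets and Tits bounds for groups without rank one isometries appear in Ballmann and Buyalo (\cite{BB}), and Xie applied them to the present problem. Lemma \ref{nearest} is a variant of a theorem of Swenson (\cite{Sw}). The choice of a subspace of least dimension in Proposition \ref{baire} imitates Furstenberg's argument for measures on projective space (\cite{F}). The new step is Proposition \ref{baire}, which replaces the dual complex and the case analysis of \cite{X}.

Section \ref{pre} contains background and a few short lemmas. Section \ref{prod} deals with products of surfaces and Euclidean spaces. The rank one case is proved in Section \ref{minimal}. In Section \ref{components} we treat higher rank and reprove the statement taken from \cite{HS}.

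\section{Preliminaries}\label{pre}

General references for this section are \cite{B}, \cite{BGS} and \cite{BH}. Throughout, $M=X/\Gamma$ is a closed connected real analytic Riemannian manifold of nonpositive sectional curvature, with universal cover $X$ and deck group $\Gamma$. The group $\Gamma$ is torsion free, and each of its nontrivial elements is hyperbolic, that is, translates a geodesic, called an axis.

We call a group \emph{small} if it contains no free group of rank two. Subgroups and quotients of small groups are small. A subgroup $H\subset\Gamma$ is virtually free abelian in each of the following cases:\newline
(a) $H$ preserves a flat in $X$ (Bieberbach's theorem);\newline
(b) $H$ is solvable (the solvable subgroup theorem, \cite[II.7.8]{BH}).

\subsection{Hadamard Manifolds and Their Ideal Boundaries}

Let $Y$ be a Hadamard manifold. We write $\bd Y$ for its ideal boundary with the cone topology, which is compact. For $x\in Y$ and $\xi,\eta\in\bd Y$, let $x\xi$ be the ray from $x$ to $\xi$, and $\angle_x(\xi,\eta)$ the angle between $x\xi$ and $x\eta$. This angle is continuous in $(x,\xi,\eta)$. Set $\angle(\xi,\eta)=\sup_x\angle_x(\xi,\eta)$. The \emph{Tits metric} $d_T$ is the length metric induced by $\angle$, and a \emph{Tits component} is a maximal set of points at finite Tits distance from one another. Topological terms always refer to the cone topology.

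\begin{Prop}[{\cite[\S4]{BGS}, \cite[II.9]{BH}}]\label{tits}
Let $\xi,\eta\in\bd Y$.\newline
\emph{(i)} If $c$ is a ray ending at $\eta$, then $\angle_{c(t)}(\xi,\eta)$ is nondecreasing in $t$ and tends to $\angle(\xi,\eta)$.\newline
\emph{(ii)} $\angle=\min\{d_T,\pi\}$, and both $\angle$ and $d_T$ are lower semicontinuous.\newline
\emph{(iii)} If $0<\angle_x(\xi,\eta)=\angle(\xi,\eta)<\pi$, then $x\xi$ and $x\eta$ bound a flat totally geodesic sector.
\end{Prop}

Since $d_T$ is a length metric, a set that contains its own Tits $\epsilon$-neighborhood for some $\epsilon>0$ is a union of Tits components.

\subsection{Real Analytic Manifolds}

By a \emph{subspace} of $Y$ we mean a nonempty complete connected totally geodesic submanifold. Two subspaces are \emph{parallel} if each lies in a bounded neighborhood of the other. The \emph{parallel set} $P(A)$ of a subspace $A$ is the union of the subspaces parallel to $A$. For an isometry $g$, let $\Min(g)$ be the set where $d(x,gx)$ attains its infimum.

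Assume $Y$ is real analytic. Then so are its subspaces. Every flat totally geodesic strip or sector extends to a $2$-flat, and $P(A)$ is a subspace which splits isometrically as $A\times Z$ (\cite[\S2]{BGS}).

If $f\ge0$ is a convex function on a subspace and $f^2$ is analytic, then the set of minima of $f$ is empty or a subspace. Indeed, it is closed and convex, and by analyticity it contains the whole geodesic through any two of its points. This applies to the distance from a subspace, and to $x\mapsto d(x,gx)$.

\begin{Le}\label{limit}
Let $Y$ be real analytic and $0<\theta=\angle(\xi,\eta)<\pi$. Suppose that $\angle_{x_n}(\xi,\eta)\to\theta$, and that $\phi_n(x_n,\xi,\eta)\to(x^*,\xi^*,\eta^*)$ for some isometries $\phi_n$ of $Y$, where $x^*\in Y$. Then $x^*\xi^*$ and $x^*\eta^*$ lie in a common $2$-flat.
\end{Le}

\begin{proof}
By continuity and semicontinuity, $\theta=\angle_{x^*}(\xi^*,\eta^*)\le\angle(\xi^*,\eta^*)\le\theta$. Apply Proposition \ref{tits}(iii) and extend the sector.
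\end{proof}

\begin{Def}
A subspace $A\subset X$ is \emph{periodic} if every compact subset of $X$ meets only finitely many distinct sets $\gamma A$, $\gamma\in\Gamma$.
\end{Def}

Since $\Gamma$ acts properly, $A$ is periodic whenever its stabilizer in $\Gamma$ is cocompact on $A$. Also $\Min(g)$ is periodic for each $g\in\Gamma$. For if $\gamma\Min(g)=\Min(\gamma g\gamma^{-1})$ meets a compact set $C$, then $\gamma g\gamma^{-1}$ moves a point of $C$ by the translation length of $g$, and only finitely many elements of $\Gamma$ do so.

\begin{Le}\label{nearest}
If $A,B\subset X$ are periodic subspaces, then
$$A_B=\{a\in A: d(a,B)=d(A,B)\}$$
is a periodic subspace, and $\bd A\cap\bd B\subset\bd A_B$.
\end{Le}

\begin{proof}
Choose $a_n\in A$ with $d(a_n,B)\to d(A,B)$. After passing to a subsequence, there are $\gamma_n\in\Gamma$ such that $\gamma_na_n$ converges to a point $a$. The pairs $(\gamma_nA,\gamma_nB)$ take finitely many values, so we may assume they all equal $(\gamma A,\gamma B)$. Then $\gamma^{-1}a\in A_B$. Thus $A_B$ is nonempty, and hence a subspace.

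If $\gamma A_B$ meets a ball of radius $r$, then $\gamma A$ and $\gamma B$ meet the concentric ball of radius $r+d(A,B)$. They determine $\gamma A_B$, so $A_B$ is periodic.

Finally, let $a\in A_B$ and $\xi\in\bd A\cap\bd B$. On the ray $a\xi\subset A$ the function $d(\cdot,B)$ is convex and bounded, hence nonincreasing. So the ray stays in $A_B$.
\end{proof}

\subsection{Higher Rank Submanifolds in Dimension Four}\label{four}

A Hadamard manifold has \emph{higher rank} if every geodesic lies in a $2$-flat, and \emph{rank one} otherwise. Nontrivial products have higher rank. Suppose $X$ is $4$-dimensional and of rank one. Let $\W$ be the set of all maximal higher rank subspaces of $X$, the flat ones included. By dimension, every higher rank subspace lies in a member of $\W$.

\begin{Th}[Schroeder \cite{S}]\label{schroeder}
Each $W\in\W$ is isometric to $\E^2$, to $\E^3$, or to $Q\times\R$ with $Q$ a nonflat Hadamard surface. The stabilizer of $W$ in $\Gamma$ is cocompact on $W$, and $\Gamma$ has finitely many orbits in $\W$.
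\end{Th}

In particular, the members of $\W$ are periodic, and the family $\W$ is locally finite and countable.

Hummel and Schroeder show that a Tits component of $\bd X$ is a point, an interval of length less than $\pi$, or a union of boundaries of flats of dimension at least two. A component that meets some $\bd W$ has diameter at least $\pi$, so it is of the last kind. This gives the only consequence we need, which is proved directly in Section \ref{direct}.

\begin{Th}[Hummel--Schroeder \cite{HS}]\label{hs}
The set $\bigcup_{W\in\W}\bd W$ is a union of Tits components.
\end{Th}

\subsection{Rank One Isometries and Free Groups}

\begin{Le}[Ruane \cite{R}]\label{pingpong}
Let $g_1,g_2$ be hyperbolic isometries of a Hadamard manifold $Y$, with axes $c_1,c_2$. If they generate a small group, then some endpoint of $c_1$ is within Tits distance $\pi$ of some endpoint of $c_2$.
\end{Le}

\begin{proof}
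Let $c_i(p_i(x))$ be the point of $c_i$ nearest to $x$, and set $D_i^n=\{x:|p_i(x)|\ge n\}$. The isometry $g_i$ adds a nonzero constant to $p_i$. So for fixed $n$ and large $|k|$, the power $g_i^k$ maps $Y-D_i^n$ into $D_i^n$. If $D_1^n$ and $D_2^n$ were disjoint, high powers of $g_1$ and $g_2$ would generate a free group of rank two by ping-pong. Hence there are points $x_n\in D_1^n\cap D_2^n$.

After passing to a subsequence and reorienting the axes, $x_n\to\xi\in\bd Y$ and $p_i(x_n)\to+\infty$ for $i=1,2$. If $t<p_i(x_n)$, the convex function $d(c_i(\cdot),x_n)$ has nonpositive derivative at $t$, so $\angle_{c_i(t)}(x_n,c_i(+\infty))\le\pi/2$. Letting first $n$ and then $t$ tend to infinity gives $d_T(\xi,c_i(+\infty))\le\pi/2$ for both $i$.
\end{proof}

A hyperbolic isometry of a real analytic Hadamard manifold has \emph{rank one} if it has an axis $c$ lying in no $2$-flat. No other geodesic is then parallel to $c$, and so $c$ is the only axis. In the next lemma $Z$ may be a point.

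\begin{Le}\label{rankone}
Let $X=Y\times Z$, and let $H\subset\Gamma$ be a small subgroup whose elements act as products $h=(h_Y,h_Z)$. Suppose that for some $g\in H$ the isometry $g_Y$ has rank one, with axis $c$. Then $h_Yc=c$ for all $h\in H$.
\end{Le}

\begin{proof}
First, each endpoint $\eta$ of $c$ is a Tits component of $\bd Y$ by itself. Otherwise there is $\xi\in\bd Y$ with $0<\angle(\xi,\eta)<\pi$. We may assume $g_Y$ translates towards $\eta$. Lemma \ref{limit}, applied along a subsequence to $x_n=g_Y^nc(0)$ and $\phi_n=g_Y^{-n}$, then puts $c$ in a $2$-flat, a contradiction.

Let $h\in H$. Since $h_Yc$ is an axis of $h_Yg_Yh_Y^{-1}$, Lemma \ref{pingpong} now shows that $c$ and $h_Yc$ share an endpoint $\eta$. Set $A=\Min(g)=c\times\Min(g_Z)$ and $B=hA$. These are periodic subspaces with $\eta\in\bd A\cap\bd B$. By Lemma \ref{nearest}, $A_B$ contains a complete geodesic ending at $\eta$. This geodesic has the form $c\times\{z\}$ and lies at constant distance from $B\subset h_Yc\times Z$. Therefore $h_Yc$ is parallel to $c$, and so equals $c$.
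\end{proof}

\section{Products of Surfaces and Euclidean Spaces}\label{prod}

Here we prove the alternative for a class of manifolds that includes the compact quotients of the members of $\W$. Recall that if a product isometry attains its minimal displacement, so do its components. Each component is then hyperbolic or has a fixed point.

\begin{Prop}\label{product}
Suppose $\dim X\le4$ and $X=\E^k\times Q_1\times\dots\times Q_m$, where $k,m\ge0$ and the $Q_i$ are nonflat surfaces. Then every small subgroup $H\subset\Gamma$ is virtually free abelian.
\end{Prop}

\begin{proof}
The splitting is the de Rham decomposition of $X$, so after passing to a finite index subgroup $H$ acts by product isometries. Every hyperbolic isometry of $Q_i$ has rank one. Thus, for each $i$ such that some element of $H$ is hyperbolic on $Q_i$, Lemma \ref{rankone} gives an $H$-invariant geodesic $c_i\subset Q_i$. Let $F$ be the product of $\E^k$ and these geodesics.

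If every $i$ occurs, $F$ is an $H$-invariant flat in $X$ and we are done. Otherwise $\dim F\le2$. An element of $H$ that acts trivially on $F$ has a fixed point in every factor of $X$, and so is trivial. Hence $H$ embeds in the solvable group $\Isom(F)$.
\end{proof}

\section{Minimal Sets of Real Analytic $4$-Manifolds}\label{minimal}

In this section $X$ is $4$-dimensional and of rank one, and $\W$ is as in Section \ref{four}. The following statement contains Theorems 4.1 and 5.1 of \cite{X}.

\begin{Th}\label{main}
Let $M=X/\Gamma$ be a closed real analytic $4$-manifold of nonpositive sectional curvature and rank one. Then every small subgroup of $\Gamma$ is virtually free abelian.
\end{Th}

\subsection{Finding an Invariant Submanifold}

\begin{Prop}\label{baire}
Suppose a subgroup $H\subset\Gamma$ preserves a nonempty compact set $K\subset\bigcup_{W\in\W}\bd W$. Then a finite index subgroup of $H$ preserves a member of $\W$.
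\end{Prop}

\begin{proof}
By Zorn's lemma we may assume that $K$ is minimal among nonempty compact $H$-invariant sets. Call a subspace $A$ \emph{large} if $K\cap\bd A$ has nonempty interior in $K$. The countably many closed sets $K\cap\bd W$ cover $K$, so by Baire's theorem some $W\in\W$ is large. Among the large periodic subspaces contained in $W$, choose one, $A$, of least dimension. Let $U$ be the interior of $K\cap\bd A$ in $K$. We claim that for $h\in H$,
\begin{equation}\label{key}
U\cap hU\neq\emptyset\quad\Longrightarrow\quad hP(A)=P(A).
\end{equation}
Indeed, by Lemma \ref{nearest}, $A_{hA}$ is a periodic subspace of $A$ whose boundary contains $U\cap hU$. It is therefore large, and so $A_{hA}=A$ by the choice of $A$. Thus $A$ lies at constant distance from $hA$. The same argument for $h^{-1}$ shows that $hA$ lies at constant distance from $A$. So $A$ and $hA$ are parallel, which proves \eqref{key}.

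Since $K$ is minimal, the $H$-translates of $U$ cover $K$. By compactness, $K=h_1U\cup\dots\cup h_nU$ for some $h_i\in H$. For any $h\in H$ the set $hU$ meets some $h_iU$, and then $hP(A)=h_iP(A)$ by \eqref{key}. Hence a finite index subgroup $H_0\subset H$ preserves $P(A)$.

Now $\dim A\ge1$, so either $P(A)=A\subset W$, or $P(A)$ is a nontrivial product and has higher rank. In both cases $P(A)$ lies in a member of $\W$. It lies in only finitely many, because $\W$ is locally finite, and $H_0$ permutes these.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $H\subset\Gamma$ be small and nontrivial. Pick $g\ne1$ in $H$ and an axis $c$ of $g$. If $g$ has rank one, then $H$ preserves $c$ by Lemma \ref{rankone}, and so $H$ is infinite cyclic.

Otherwise $c$ lies in a $2$-flat. Its endpoints are then at Tits distance $\pi$, and $\eta=c(+\infty)$ lies in the boundary of a member of $\W$. For $h\in H$, Lemma \ref{pingpong} applied to $g$ and $hgh^{-1}$ gives an endpoint of $c$ and an endpoint of $hc$ at Tits distance at most $\pi$. Therefore
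$$d_T(\eta,h\eta)\le3\pi\qquad\text{for all }h\in H.$$
As $d_T$ is lower semicontinuous, the closure $K$ of the orbit $H\eta$ lies in the Tits component of $\eta$. By Theorem \ref{hs}, $K\subset\bigcup_{W\in\W}\bd W$.

By Proposition \ref{baire}, a finite index subgroup of $H$ lies in the stabilizer $\Gamma_W$ of some $W\in\W$. By Theorem \ref{schroeder}, Proposition \ref{product} applies to the closed manifold $W/\Gamma_W$. Hence $H$ is virtually free abelian.
\qed

\section{Tits Components and Manifolds of Higher Rank}\label{components}

It remains to remove the assumption on the rank.

\begin{Th}\label{general}
Let $M=X/\Gamma$ be a closed real analytic $4$-manifold of nonpositive sectional curvature. Then every small subgroup of $\Gamma$ is virtually free abelian.
\end{Th}

The only new case will be the product of a $3$-manifold and a line. We treat it with a lemma that also yields Theorem \ref{hs}.

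\subsection{Points Near the Boundary of a Subspace}

By lower semicontinuity, $d_T(\xi,\bd W)>0$ whenever $W$ is a subspace and $\xi\notin\bd W$. Convergence of subspaces below means convergence on compact sets.

\begin{Le}\label{transverse}
Let $W$ be a subspace of a real analytic Hadamard manifold $Y$, and suppose $0<\theta=d_T(\xi,\bd W)<\pi/2$. Then there are a point $\eta\in\bd W$ with $d_T(\xi,\eta)=\theta$ and a continuous path $(x_r)_{r>0}$ in $W$, accumulating at $\eta$ as $r\to\infty$, with the following property. Let $u_r$ be the unit vector at $x_r$ pointing to $\eta$. If $r_n\to\infty$, and $\phi_n$ are isometries of $Y$ with $\phi_nu_{r_n}\to u$ and $\phi_nW\to W^*$, then the geodesic tangent to $u$ lies in a $2$-flat not contained in $W^*$.
\end{Le}

\begin{proof}
For $x\in W$ let $\alpha(x)=\min_{\zeta\in\bd W}\angle_x(\xi,\zeta)$ be the angle between $x\xi$ and $W$. Then $\alpha\le\theta<\pi/2$, so a Busemann function $b$ of $\xi$ has no critical point on $W$. Fix $o\in W$. The minima of $b$ on the closed ball of radius $r$ about $o$ in $W$ form a convex subset of the boundary sphere, and hence a single point $x_r$. By uniqueness, $x_r$ is continuous in $r$.

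Let $c_r$ be the ray from $o$ through $x_r$, and $\eta_r$ its endpoint. At $x_r$ the negative gradient of $b|_W$ points radially outwards, so $\alpha(x_r)=\angle_{x_r}(\xi,\eta_r)$. By Proposition \ref{tits}(i),
$$\angle_{c_r(t)}(\xi,\eta_r)\le\alpha(x_r)\qquad\text{for }0\le t\le r.$$
Take any sequence $r\to\infty$ along which $\eta_r\to\eta$ and $\alpha(x_r)\to\theta'$. Passing to the limit and then letting $t\to\infty$, we get $\theta\le\angle(\xi,\eta)\le\theta'\le\theta$. So $\alpha(x_r)\to\theta$ as $r\to\infty$, and every accumulation point $\eta$ of the path at infinity has $d_T(\xi,\eta)=\theta$. Fix one such point.

Since $\alpha(x_r)\le\angle_{x_r}(\xi,\eta)\le\theta$, we have $\angle_{x_r}(\xi,\eta)\to\theta$. Given $r_n$ and $\phi_n$, pass to a subsequence with $\phi_n\xi\to\xi^*$, and let $x^*$ be the foot point of $u$. By Lemma \ref{limit}, some $2$-flat is tangent to $u$ and contains $x^*\xi^*$. This ray makes the angle $\theta>0$ with $W^*$.
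\end{proof}

\subsection{Proof of Theorem \ref{general}}

By Theorem \ref{main} we may assume $X$ has higher rank. The rank rigidity theorem (\cite[Chapter IV]{B}) says that $X$ is then reducible or an irreducible symmetric space of noncompact type and rank at least two. The latter spaces have dimension at least five. So either Proposition \ref{product} applies, or $X=Y\times\R$ with $Y$ irreducible of dimension three. In the second case $\Gamma$ acts by product isometries, and $\Isom(Y)$ is cocompact on $Y$.

Since $Y$ is irreducible, $\dim P(c)\le2$ for every geodesic $c\subset Y$. Thus no geodesic lies in two distinct $2$-flats of $Y$. Let $F\subset Y$ be a $2$-flat. If $0<d_T(\xi,\bd F)<\pi/2$ for some $\xi\in\bd Y$, then Lemma \ref{transverse} and cocompactness produce a geodesic lying in a limit of translates of $F$ and in another $2$-flat. This is impossible, so $\bd F$ is a Tits component of $\bd Y$.

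Let $H\subset\Gamma$ be small. If no element of $H$ is hyperbolic on $Y$, then $H$ embeds in $\Isom(\R)$ and is solvable. Otherwise, let $g_Y$ be hyperbolic with axis $c$, where $g\in H$. If $g_Y$ has rank one, $H$ preserves the flat $c\times\R$ by Lemma \ref{rankone}.

In the remaining case $F=P(c)$ is a $2$-flat of $Y$. For $h\in H$, the Tits components $\bd F$ and $\bd(h_YF)$ are at finite distance by Lemma \ref{pingpong}, so they coincide. The distance to either flat is then nonincreasing along every ray in the other, and hence constant there. So $h_YF\subset P(F)\subset P(c)=F$, and $H$ preserves the flat $F\times\R$.
\qed

\subsection{A Direct Proof of Theorem \ref{hs}}\label{direct}

This subsection makes the paper independent of \cite{HS}. It uses neither Section \ref{minimal} nor Theorem \ref{general}. Let $X$ be $4$-dimensional and of rank one.

For a $3$-dimensional $W\in\W$, let $S_W$ be the set of unit vectors tangent to the Euclidean de Rham factor of $W$. By maximality of $W$, these are the tangent vectors of the geodesics $c$ with $P(c)=W$. Call the endpoints of such geodesics the \emph{poles} of $W$. Since $X$ has rank one, every geodesic $c$ with $\dim P(c)\ge3$ is tangent to some $S_W$.

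The sets $S_W$ are closed and pairwise disjoint, and form a locally finite $\Gamma$-invariant family in the unit tangent bundle. By cocompactness there is $\delta\in(0,\pi)$ such that any two of them are at least $\delta$ apart in the Sasaki metric.

\begin{Le}\label{pole}
Let $W\in\W$ and $0<\theta=d_T(\xi,\bd W)<\pi/2$. Then there is a $3$-dimensional $W'\in\W$, distinct from $W$ and meeting $W$, which has a pole $\eta$ with $d_T(\xi,\eta)=\theta$.
\end{Le}

\begin{proof}
Take $\eta$, $x_r$ and $u_r$ from Lemma \ref{transverse}. Every sequence $r_n\to\infty$ has a subsequence for which there are $\gamma_n\in\Gamma$ with $\gamma_nu_{r_n}\to u$ and $\gamma_nW=W^*$ constant. The geodesic $c$ tangent to $u$ lies in a $2$-flat in $W^*$, and in a $2$-flat not contained in $W^*$. So $\dim P(c)=3$ and $P(c)\ne W^*$. It follows that the distance from $u_r$ to $\bigcup_{W'\ne W}S_{W'}$ tends to zero as $r\to\infty$.

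The path $u_r$ is continuous and the sets $S_{W'}$ are $\delta$-separated, so $d(u_r,S_{W'})\to0$ for a single $W'\ne W$. In particular $d(x_r,W')\to0$. Hence $\eta\in\bd W'$, and $W\cap W'\ne\emptyset$ by Lemma \ref{nearest}.

Choose $s_r\in S_{W'}$ with $d(u_r,s_r)\to0$, and let $y_r$ be its foot point. By cocompactness, the unit vector pointing to $\eta$ depends uniformly continuously on its foot point. So the angle between $s_r$ and $y_r\eta$ tends to zero. But the angle between $y\eta$ and the Euclidean factor of $W'$ is the same for all $y\in W'$. It therefore vanishes, and $\eta$ is a pole of $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hs}]
It suffices to show that the set $\bigcup_{W\in\W}\bd W$ contains its Tits $\delta/2$-neighborhood. Suppose that $\xi$ lies outside this set and $d_T(\xi,\bd W)<\delta/2$ for some $W\in\W$. Lemma \ref{pole} gives $W'$ and a pole $\eta$ of $W'$ with $d_T(\xi,\eta)<\delta/2$. Applied again, to $W'$, it gives $W''\ne W'$ meeting $W'$ and a pole $\eta'$ of $W''$ with $d_T(\xi,\eta')<\delta/2$. At a point of $W'\cap W''$, the unit vectors pointing to $\eta$ and $\eta'$ belong to $S_{W'}$ and $S_{W''}$, and make an angle of at most $d_T(\eta,\eta')<\delta$. This contradicts the choice of $\delta$.
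\end{proof}

\end{document}
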